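\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.8cm]{geometry}
\setlist{itemsep=0pt}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Eff}{\mathbf{Eff}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Fin}{\mathbb{F}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\pto}{\rightharpoonup}
\newcommand{\ad}[1]{\emph{Ad #1.}}

\title{Giraud's theorem and accessibility\\ for realizability toposes}
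\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This article compares realizability toposes with Grothendieck toposes. We prove a Giraud theorem which covers both, and we study whether the former can be recovered from small subcategories, as the latter can. This turns out to depend on large cardinals. The effective topos is an accessible category if there is a strongly compact cardinal. Conversely, if it has any small dense subcategory, then the axiom of determinacy holds in $L(\mathbb R)$.

\subsection{Context}

Grothendieck toposes are built from sites, and Giraud's theorem recognizes them by exactness conditions and a generating set. They are locally presentable, so each of them consists of the well behaved presheaves on a small subcategory.

The \emph{triposes} of Hyland, Johnstone and Pitts~\cite{hjp} provide a second construction of toposes. It produces the effective topos $\Eff$~\cite{hyland}, the toposes for modified, relative and classical realizability, and all localic toposes. The topos $\Set[\Pp]$ of a tripos $\Pp$ is usually not cocomplete. The place of the copowers of $1$ is taken by the \emph{constant objects functor} $\Set\to\Set[\Pp]$, which is written $\nabla$ in the case of $\Eff$. Pitts~\cite{pitts} characterized the functors that arise in this way. Neither class of toposes contains the other, and in practice the two constructions are often combined.

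\subsection{Motivation}

\subsubsection*{Questions}

\begin{enumerate}[label=\arabic*.]
\item Frey~\cite[Section~1.2]{frey} asks for an axiomatic generalization of Grothendieck toposes which includes realizability toposes. He suggests that its members should be presented by small, site-like data, and leaves the problem open~\cite[Section~A.3.3]{frey}.
\item Van Oosten~\cite{oosten} asks whether $\Eff$ has a good embedding into a Grothendieck topos. A small dense subcategory would provide one. He proves that $\nabla$ does not preserve $\omega_1$-filtered colimits, and deduces that the countable projective objects are not dense. Is any small subcategory dense?
\item Johnstone has called for a Giraud style characterization of realizability toposes (see~\cite[Section~1.2]{frey}). Frey gave one for the toposes of partial combinatory algebras~\cite{frey,frey19}. For arbitrary triposes, Pitts's characterization takes the entire constant objects functor as given.
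\end{enumerate}

\subsubsection*{Approach}

If $F$ is a constant objects functor, then every subobject of $FI$ is described by a colouring of the set $I$, with colours from a fixed set. We take this property, for relations with arbitrary objects, as our main axiom.

Different colourings may describe the same subobject, so a compatible family of subobjects need not come from a compatible family of colourings. A sufficiently complete ultrafilter allows us to merge the colourings nevertheless. A square sequence, on the other hand, produces a family that cannot be merged, unless we are in a Grothendieck topos.

\subsection{Overview}

\subsubsection*{Section~\ref{sec:uniform}}

We introduce \emph{uniform toposes} and prove a Giraud theorem for them (Theorem~\ref{thm:giraud}), without set-theoretic hypotheses. They are exactly the toposes that can be reached from $\Set$ by finitely many sheaf and tripos constructions, and one of each is enough, in either order. This answers the first question.

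\subsubsection*{Section~\ref{sec:accessible}}

We show that, given a proper class of strongly compact cardinals, the class of \emph{accessible} toposes is closed under both constructions (Theorem~\ref{thm:accessible} and Corollary~\ref{cor:accessible}). In particular the topos of every tripos on $\Set$ is accessible. For $\Eff$, one strongly compact cardinal suffices.

Under the same hypothesis we characterize the toposes of triposes by exactness, accessibility and a \emph{set} of generating data (Corollary~\ref{cor:small}). This answers the third question only in part: the data still include a functor on a small category of sets.

\subsubsection*{Section~\ref{sec:square}}

We show that large cardinal hypotheses cannot be avoided. If a uniform topos has a small dense subcategory and is not a Grothendieck topos, then Todor\v{c}evi\'c's principle $\square(\lambda)$ fails for all large regular $\lambda$ (Theorem~\ref{thm:square}). So the second question is independent of ZFC, provided that strongly compact cardinals are consistent (Corollary~\ref{cor:square}).

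\subsection{Related work}

We draw on two bodies of work.
\begin{itemize}
\item \emph{Constant objects functors.} Lemma~\ref{lem:basic}(iv) extends Pitts's iteration theorem~\cite{pitts}, and passes to a power object much as Frey and Streicher do in~\cite[Section~4]{fs}. The observation that entailment between predicates depends only on the image of their classifying maps is the basis of Frey's uniform preorders~\cite{frey}. Theorems~\ref{thm:factor} and~\ref{thm:giraud} are modelled on the hyperconnected--localic factorization and on the fact that Grothendieck toposes are localic over the object classifier~\cite{jt,elephant}.
\item \emph{Compactness and its failure.} The idea of using a strongly compact cardinal to embed a directed colimit into an ultraproduct is familiar from Makkai and Par\'e's theorem on powerful images~\cite[Theorem~5.5.1]{mp}; see also~\cite{btr}. The colourings of Section~\ref{sec:square} go back to Todor\v{c}evi\'c~\cite{todorcevic}, and we take them from Lambie-Hanson, L\"ucke and Rinot~\cite{ll,lr}.
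\end{itemize}
The closest earlier result is van Oosten's theorem quoted above. Theorem~\ref{thm:square} is its analogue for large cofinalities and for all non-Grothendieck uniform toposes. Theorem~\ref{thm:accessible} shows that this analogue fails above a sufficiently large strongly compact cardinal.

\subsection{Conventions}

We work in von Neumann--Bernays--G\"odel set theory with global choice, which is conservative over ZFC. `Topos' means elementary topos, and `cover' means regular epimorphism. A functor is \emph{regular} if it preserves finite limits and covers; for functors on $\Set$ the second condition is automatic.

A \emph{partial map} $X\pto Y$ is a map from a subobject of $X$ to $Y$. If this map is a cover, we speak of a \emph{partial cover} and call $Y$ a \emph{subquotient} of $X$. An exact category has \emph{universal quantification} if inverse image of subobjects along every map has a right adjoint. We reason freely in the internal logic of such categories.

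Triposes are assumed to be regular, which is automatic over $\Set$. We use them only through Pitts's characterization (\cite{pitts}, see also~\cite[Sections~2 and~4]{fs}). It says that a functor $H:\Ss\to\E$ between toposes is equivalent to the constant objects functor of a tripos on $\Ss$ iff $H$ is regular, every object of $\E$ is a subquotient of some $HA$, and there is a subobject of some $H\Sigma$ of which every subobject of every $HA$ is the pullback along some $Hf$.

A small full subcategory $\C\subseteq\E$ is \emph{dense} if the nerve $N:\E\to\Set^{\C^{\mathrm{op}}}$, $NX=\Hom(-,X)$, is full and faithful. A category is \emph{$\kappa$-accessible} if it has $\kappa$-directed colimits and a set of $\kappa$-presentable objects of which every object is a $\kappa$-directed colimit. The $\kappa$-presentable objects are then dense. Up to equivalence, the $\kappa$-accessible categories are the categories of $\kappa$-directed colimits of representable presheaves on small categories. These are the \emph{$\kappa$-flat} presheaves, whose categories of elements are $\kappa$-filtered~\cite{mp,ar}.

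\section{Uniform functors}\label{sec:uniform}

\subsection{Definition and basic properties}

\begin{definition}\label{def:uniform}
Let $H:\Ss\to\E$ be a regular functor from a topos to an exact category with universal quantification.
\begin{enumerate}
\item A \emph{generic relation} for $Y\in\E$ is a subobject $T_Y\subseteq H\Sigma_Y\times Y$ such that every $R\subseteq HA\times Y$ is of the form $(Hf\times Y)^{-1}T_Y$ for some $f:A\to\Sigma_Y$. We say that $f$ \emph{classifies} $R$. It need not be unique.
\item A \emph{bound} is an object $B\in\E$ such that every object of $\E$ is a subquotient of some $HA\times B$.
\item $H$ is \emph{uniform} if it has a bound and every object of $\E$ has a generic relation. A \emph{uniform topos} is the codomain of a uniform functor on $\Set$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:basic}
Let $H:\Ss\to\E$ be as in the definition.
\begin{enumerate}
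\item If $Y$ has a generic relation and $Z$ is a subquotient of $HA_0\times Y$, then $Z$ has a generic relation with $\Sigma_Z=\Sigma_Y^{A_0}$. In particular, $H$ is uniform if it has a bound with a generic relation.
\item If $Y\times X$ has a generic relation, then there is a partial map $H\Sigma_{Y\times X}\times Y\pto X$ whose image contains the image of every partial map $HA\times Y\pto X$.
\item If $H$ is uniform, then $\E$ is a topos.
\item Uniform functors are closed under composition.
\end{enumerate}
\end{lemma}
\begin{proof}
\ad{(i)} Let $p:HA_0\times Y\pto Z$ be a partial cover, and put
\[
T_Z(s,z)\;\equiv\;\exists a,y.\ p(a,y)=z\wedge T_Y(H\mathrm{ev}(s,a),y).
\]
Given $R\subseteq HA\times Z$, classify its inverse image in $H(A\times A_0)\times Y$ by a map $A\times A_0\to\Sigma_Y$. The transpose of this map classifies $R$.

\ad{(ii)} Restrict $T_{Y\times X}$ to those $(\sigma,y)$ which are related to at most one $x$. This gives the graph of a partial map $u$. If $f$ classifies the graph of $v:HA\times Y\pto X$, then $v=u\circ(Hf\times Y)$.

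\ad{(iii)} Let $B$ be a bound and $Y\in\E$. Put $W=H\Sigma_{B\times Y}\times B$, and view $T=T_{B\times Y}$ as a subobject of $W\times Y$. Given $R\subseteq Z\times Y$, choose a partial cover $p:HA\times B\pto Z$ and let $f$ classify the inverse image of $R$. If $z=p(a,b)$, then $R(z,-)=T((Hf(a),b),-)$. Hence $\forall z\,\exists w\,\forall y.\ R(z,y)\Leftrightarrow T(w,y)$. It follows that the quotient of $W$ by the equivalence relation $\forall y.\ T(w,y)\Leftrightarrow T(w',y)$ is a power object $PY$.

\ad{(iv)} Let $H:\Ss\to\E$ and $K:\E\to\E'$ be uniform with bounds $B$ and $B'$. Since $K$ is regular, $KB\times B'$ is a bound for $KH$. Let $T\subseteq K\Sigma\times Y$ be generic with respect to $K$, and define $T'\subseteq K(P\Sigma)\times Y$ by
\[
T'(u,y)\;\equiv\;\exists\sigma.\ (\sigma,u)\in K({\in_\Sigma})\wedge T(\sigma,y).
\]
Since $K$ preserves finite limits, $T$ is the pullback of $T'$ along the image under $K$ of the singleton map. So $T'$ is generic as well. A generic relation for $\Sigma$ with respect to $H$ amounts to a map $g:H\Sigma'\to P\Sigma$ such that every map $HA\to P\Sigma$ is of the form $g\circ Hf$. Thus $(Kg\times Y)^{-1}T'$ is generic with respect to $KH$.
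\end{proof}

\begin{examples}\label{ex:uniform}
\begin{enumerate}
\item The inverse image functor $p^*$ of a bounded geometric morphism is uniform, with $\Sigma_Y=p_*(PY)$.
\item By Pitts's characterization and Lemma~\ref{lem:basic}(i), the uniform functors with bound $1$ are exactly the constant objects functors of triposes. They include the projection of a topos onto any of its filter quotients.
\end{enumerate}
\end{examples}

Suppose that relations $R_k\subseteq HA\times Y_k$ are classified by $f_k$, for $k=1,\dots,n$. We say that $A'\subseteq A$ \emph{represents} these relations if $\langle f_1,\dots,f_n\rangle$ has the same image on $A'$ as on $A$. If $\Ss=\Set$, there is such an $A'$ of cardinality at most $|\Sigma_{Y_1}\times\dots\times\Sigma_{Y_n}|$.

\begin{lemma}\label{lem:represent}
Let $H$ be uniform and $A'\subseteq A$.
\begin{enumerate}
\item If $A'$ represents the graph of $g:Y\to HA$, then $g$ factors through $HA'$.
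\item If $A'$ represents the graph of a partial cover $HA\times Y\pto Z$, then the restriction to $HA'\times Y$ is a partial cover.
\item If $A'$ represents $R_1,R_2\subseteq HA\times Y$, and these agree on $HA'\times Y$, then they are equal.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $H$ is regular, for every $x\in HA$ there is an $x'\in HA'$ with $Hf_k(x')=Hf_k(x)$, and hence $R_k(x',-)=R_k(x,-)$, for all $k$. This gives (ii) and (iii). For (i), note that $x=g(y)$ then implies $x'=g(y)$.
\end{proof}

\subsection{Factorization and Giraud's theorem}

\begin{theorem}\label{thm:factor}
Every uniform functor $H:\Ss\to\E$ factors, uniquely up to equivalence, as the constant objects functor of a tripos $\Pp$ on $\Ss$, followed by the inverse image functor of a hyperconnected geometric morphism $p:\E\to\Ss[\Pp]$. The morphism $p$ is bounded.
\end{theorem}
\begin{proof}
Let $\E_0\subseteq\E$ be the full subcategory of subquotients of the objects $HA$. It is closed under finite products, subobjects and quotients. By Lemma~\ref{lem:basic}(ii) with $Y=1$, every $X\in\E$ has a largest subobject in $\E_0$, and every map from an object of $\E_0$ to $X$ factors through it. So the inclusion preserves finite limits and has a right adjoint. Hence $\E_0$ is a topos, and the inclusion is the inverse image functor of a hyperconnected morphism $p$~\cite[A4.2.1, A4.6.6]{elephant}. A bound for $H$ is a bound for $p$, and $H:\Ss\to\E_0$ is uniform with bound $1$.

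In any factorization of the stated kind, $p^*$ is full and faithful and its image is closed under subquotients. So this image is $\E_0$.
\end{proof}

We call $G\in\E$ a \emph{generator} if no proper subobject of any $X$ contains the images of all partial maps $G\pto X$. We write $\Fin$ for the category of finite cardinals, so that $\Set^{\Fin}$ is the object classifier.

\begin{theorem}[Giraud's theorem for uniform toposes]\label{thm:giraud}
Let $\E$ be an exact category with universal quantification, and let $F:\Set\to\E$ preserve finite limits. The following are equivalent.
\begin{enumerate}
\item $\E$ has a generator, and every object has a generic relation.
\item $F$ is uniform.
\item $F$ is equivalent to $\Set\to\Set[\Pp]\to\mathbf{Sh}(\mathbf C)$ for a tripos $\Pp$ on $\Set$ and an internal site $\mathbf C$ in $\Set[\Pp]$.
\item $F$ is equivalent to $\Set\xrightarrow{\Delta}\Set^{\Fin}\to\Set^{\Fin}[\mathcal Q]$ for a tripos $\mathcal Q$ on $\Set^{\Fin}$.
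\item $F$ is a finite composite of constant objects functors of triposes and inverse image functors of bounded geometric morphisms.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:basic}(ii) a generator is a bound, so (i) implies (ii). Conversely, let $B$ be a bound and put $G=F(\Sigma_B^2)\times B$. Suppose that $S\subseteq X$ contains the images of all partial maps $G\pto X$, and let $p:FI\times B\pto X$ be a partial cover. The relations $p^{-1}S$ and $p^{-1}X$ are represented by a set $J\subseteq I$ with $|J|\le|\Sigma_B^2|$. They agree on $FJ\times B$, since this object embeds into $G$. So $S=X$ by Lemma~\ref{lem:represent}(iii).

That (ii) implies (iii) follows from Theorem~\ref{thm:factor} and the relative Giraud theorem~\cite[B3.3.4]{elephant}. Both (iii) and (iv) imply (v), and (v) implies (ii) by Lemma~\ref{lem:basic}(iv) and Examples~\ref{ex:uniform}. It remains to deduce (iv) from (ii).

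\smallskip
There is only one map $\varnothing\to\Sigma_1$. So $F\varnothing$ has only one subobject, and is initial. The images of zero and successor are therefore disjoint monomorphisms into $F\mathbb N$, whence $\E$ has a natural numbers object $\mathbb N_\E$. Recursion gives a map $\iota:\mathbb N_\E\to F\mathbb N$. By induction, $\iota$ commutes with all primitive recursive functions. One of these is the characteristic function of equality, so $\iota$ is monic. If we code finite functions by numbers, the category structure of $\Fin$ is primitive recursive. Hence $\iota$ gives an internal functor from the internal category of finite cardinals of $\E$ to $F\Fin$.

Let $B$ be a bound. Let $\mathbf B$ be the internal category whose objects are the finite lists $b:[n]\to B$, and whose morphisms $b\to b'$ are the maps $u:[n]\to[n']$ with $b'u=b$. It is filtered, since finite cardinals are closed under finite colimits. For $X\in\Set^{\Fin}$ put $|X|=\coprod_nX(n)$. Then $F|X|$ is an internal diagram on $F\Fin$, and we define $HX$ to be the colimit of its restriction to $\mathbf B$. Thus $HX$ consists of classes $[b,x]$, where $x\in F|X|$ lies over the length of $b$. We have $[b,x]=[b_1,x_1]$ iff there are $u:b\to b'$ and $u_1:b_1\to b'$ with $u\cdot x=u_1\cdot x_1$. Since $\mathbf B$ is filtered, $H$ is regular and $H\Delta\cong F$.

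Let $O:\Fin\to\Set$ be the inclusion. The diagram which sends $b:[n]\to B$ to $[n]$ has colimit $B$, and $\iota$ embeds it into the restriction of $F|O|$. So $B$ embeds into $HO$, and every object of $\E$ is a subquotient of some $FI\times HO\cong H(\Delta I\times O)$. That is, $1$ is a bound for $H$.

Finally, let $T\subseteq F\Sigma\times\mathrm{List}(B)$ be a generic relation. The functor $|{-}|$ has a right adjoint; let $\Sigma'$ be its value at $\Sigma$ and $\varepsilon:|\Sigma'|\to\Sigma$ the counit. Let $T'\subseteq H\Sigma'$ consist of the classes that have a representative $(b,s)$ such that
\[
T(F\varepsilon(u\cdot s),b')\qquad\text{for all }u:b\to b'.
\]
Given $S\subseteq HX$, let $f:|X|\to\Sigma$ classify the relation `$x$ lies over the length of $b$ and $[b,x]\in S$'. Let $g:X\to\Sigma'$ be its transpose. If $[b,x]\in S$, then the representative $(b,F|g|(x))$ shows that $Hg[b,x]\in T'$. Conversely, let $(b_1,s_1)$ witness that $Hg[b,x]\in T'$. There are $u:b\to b'$ and $u_1:b_1\to b'$ with $u\cdot F|g|(x)=u_1\cdot s_1$. Hence $T(Ff(u\cdot x),b')$, which means that $[b,x]=[b',u\cdot x]\in S$. So $g$ classifies $S$, and $H$ is the constant objects functor of a tripos.
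\end{proof}

\begin{remark}
If the objects $FI$ are disjoint and stable copowers of $1$, then $\Sub(FI\times Y)\cong\Sub(Y)^I$, and generic relations exist iff $\E$ is well-powered. In this case (i) is a form of Giraud's axioms. The equivalence of (iii) and (iv) shows, for example, that realizability over any Grothendieck topos produces a topos of sheaves over the topos of a tripos on $\Set$.
\end{remark}

\section{Accessibility}\label{sec:accessible}

An uncountable cardinal $\kappa$ is \emph{strongly compact} if every $\kappa$-complete filter on any set extends to a $\kappa$-complete ultrafilter. Such a cardinal is inaccessible. If $D$ is a $\kappa$-directed poset, there is then a $\kappa$-complete ultrafilter $\U$ on $D$ which contains all sets $\{e\mid e\ge d\}$. We always choose such a $\U$, and `almost all' refers to it.

Throughout Sections~\ref{sec:smallobj} and~\ref{sec:nerve} we fix the following data.
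\begin{itemize}
\item A $\lambda$-accessible topos $\Ss$, identified with the category of $\lambda$-flat presheaves on a skeleton $\G$ of its $\lambda$-presentable objects. The \emph{size} of $A\in\Ss$ is the number of elements of this presheaf.
\item A uniform functor $H:\Ss\to\E$ with bound $B$, and an object $A_0$ such that $1$ and $B\times B$ are subquotients of $HA_0\times B$.
\item A strongly compact cardinal $\kappa$ which exceeds $\lambda$, the number of morphisms of $\G$, and the sizes of $\Sigma_B$ and $A_0$.
\end{itemize}
An object of $\Ss$ is called \emph{small} if its size is less than $\kappa$. An object of $\E$ is called small if it is a subquotient of $HA\times B$ with $A$ small. For $\Ss=\Set$, the small objects of $\Ss$ are the sets of cardinality less than $\kappa$.

\subsection{Small objects}\label{sec:smallobj}

\begin{lemma}\label{lem:base}
\begin{enumerate}
\item The small objects of $\Ss$ form a set up to isomorphism. They are closed under finite limits, subobjects, power objects and exponentials.
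\item Any set of fewer than $\kappa$ elements of $A\in\Ss$ lies in a small subobject of $A$.
\item The pointwise ultraproduct $\prod_\U A_d$ of objects of $\Ss$ is in $\Ss$. A family of maps $f_d:A_d\to\Sigma$ into a small object induces a map $f:\prod_\U A_d\to\Sigma$, which has the same image as $f_d$ for almost all $d$.
\item If $A_d=A$ for all $d$, then the restriction of $f$ along the diagonal $A\to\prod_\U A$ agrees with $f_d$ on any given small subobject of $A$, for almost all $d$.
\end{enumerate}
\end{lemma}
\begin{proof}
\ad{(i)} Finite limits are pointwise and subobjects are subpresheaves. For $G\in\G$ and small $A$, the set $\Hom(G,PA)\cong\Sub(G\times A)$ thus has fewer than $\kappa$ elements, since $\kappa$ is inaccessible. Exponentials are subobjects of power objects.

\ad{(ii)} Close the set under the action of $\G$, and under chosen cocones for diagrams of size less than $\lambda$ in the category of elements. After $\lambda$ steps we obtain a $\lambda$-flat subpresheaf of size less than $\kappa$.

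\ad{(iii) and (iv)} Flatness is expressed by a sentence of $L_{\kappa,\kappa}$, so it is preserved by \L o\'s's theorem. Since $\U$ is $\kappa$-complete, we have $\prod_\U\Sigma\cong\Sigma$, which gives $f$. An element of $\Sigma$ is a value of $f$ iff it is a value of almost all $f_d$. As there are fewer than $\kappa$ elements, $f$ and almost all $f_d$ have the same values, and so the same image in $\Ss$. Likewise, (iv) is a conjunction of fewer than $\kappa$ conditions, each of which holds for almost all $d$.
\end{proof}

\begin{lemma}\label{lem:small}
\begin{enumerate}
\item The small objects of $\E$ form a set up to isomorphism, and are closed under finite products, subobjects and quotients. Each of them has a generic relation with small $\Sigma$.
\item Every map from a small object to $HA$ factors through $HA'$ for a small $A'\subseteq A$.
\item If $p:HA\times B\pto X$ is a partial cover, then every small subobject of $X$ is contained in $p(HA'\times B)$ for a small $A'\subseteq A$. Hence the small subobjects of $X$ form a $\kappa$-directed poset.
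\item Two subobjects of $X$ are equal if they have the same intersection with every small subobject.
\item Every cover of a small object restricts to a cover on a small subobject of its domain.
\end{enumerate}
\end{lemma}
\begin{proof}
Claim (i) follows from the choice of $A_0$ and from Lemmas~\ref{lem:basic}(i) and~\ref{lem:base}(i). By (i) and Lemma~\ref{lem:base}(ii), any finite family of relations between $HA$ and small objects is represented by a small $A'\subseteq A$. So (ii) follows from Lemma~\ref{lem:represent}(i). For (iii) and (v), apply Lemma~\ref{lem:represent}(ii) to the corestriction of $p$ to the given subobject, and to the composite of $p$ with the given cover. For (iv), apply Lemma~\ref{lem:represent}(iii) to the inverse images of the two subobjects under $p$.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $(S_d)_{d\in D}$ be a family of subobjects of $X\in\E$. There is a subobject $S=\lim_\U S_d$ of $X$ such that, for every small $Z\subseteq X$, we have $S\cap Z=S_d\cap Z$ for almost all $d$.
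\end{lemma}
\begin{proof}
Let $p:HA\times B\pto X$ be a partial cover, and let $f_d:A\to\Sigma_B$ classify $p^{-1}S_d$. Let $S'\subseteq HA\times B$ be classified by the map $A\to\Sigma_B$ of Lemma~\ref{lem:base}(iv). For small $A'\subseteq A$, the relation $S'$ agrees with $p^{-1}S_d$ on $HA'\times B$ for almost all $d$.

Each $p^{-1}S_d$ lies in the domain of $p$ and is saturated under the kernel of $p$. By Lemma~\ref{lem:small}(ii) and (iv), these two properties can be tested on the subobjects $HA'\times B$ with $A'$ small. So $S'$ has them as well, and $S'=p^{-1}S$ for some $S\subseteq X$. The claim now follows from Lemma~\ref{lem:small}(iii).
\end{proof}

\subsection{The nerve}\label{sec:nerve}

Let $\C$ be a skeleton of the category of small objects of $\E$.

\begin{theorem}\label{thm:accessible}
The nerve $N:\E\to\Set^{\C^{\mathrm{op}}}$ is an equivalence onto the full subcategory of $\kappa$-directed colimits of representables. Thus $\E$ is $\kappa$-accessible, and its $\kappa$-presentable objects are the small ones. Moreover, $H$ preserves $\kappa$-directed colimits.
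\end{theorem}
\begin{proof}
A map from a small object has small image. So $NX$ is the $\kappa$-directed union of the representables $NZ$, where $Z$ ranges over the poset $D$ of small subobjects of $X$.

\smallskip
\emph{$N$ is full and faithful.} A transformation $NX\to NY$ is a compatible family of maps $g_Z:Z\to Y$ for $Z\in D$. By Lemma~\ref{lem:small}(iv), at most one map $X\to Y$ extends the family. Let $\Gamma_Z\subseteq X\times Y$ be the graph of $g_Z$, and put $\Gamma=\lim_\U\Gamma_Z$. Fix $Z_0\in D$. On a given small subobject of $Z_0\times Y$, the relation $\Gamma$ agrees with $\Gamma_Z$ for some $Z\supseteq Z_0$, and hence with $\Gamma_{Z_0}$. So $\Gamma\cap(Z_0\times Y)=\Gamma_{Z_0}$.

The projection $\Gamma\to X$ is therefore invertible over every small subobject of $X$. Its image contains all small subobjects of $X$, and the diagonal of its kernel pair contains all small subobjects of the kernel pair. By Lemma~\ref{lem:small}(iv) it is invertible, so $\Gamma$ is the graph of the required map.

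\smallskip
\emph{Every $\kappa$-directed colimit of representables is a nerve.} Let $(u_{de}:X_d\to X_e)_{d\le e}$ be a diagram in $\C$ indexed by a $\kappa$-directed poset. We first construct a cocone. Choose partial covers $p_e:W_e=HA_e\times B\pto X_e$, and define $K_e\subseteq W_e\times W_e$ and, for $d\le e$, $\Gamma_{de}\subseteq X_d\times W_e$ by
\[
K_e(w,w')\equiv p_e(w)=p_e(w'),\qquad \Gamma_{de}(x,w)\equiv u_{de}(x)=p_e(w).
\]
These relations are classified by maps $A_e\times A_e\to\Sigma_{B\times B}$ and $A_e\to\Sigma_{X_d\times B}$, whose codomains are small and independent of $e$. Put $A=\prod_\U A_e$ and $W=HA\times B$. The maps induced on $A\times A$ and $A$ by Lemma~\ref{lem:base}(iii) classify relations $K\subseteq W\times W$ and $\Gamma_d\subseteq X_d\times W$.

Let $\varphi$ be a quantifier-free formula built from $K$ and the $\Gamma_d$, in variables $w_1,\dots,w_n\in W$ and further variables ranging over the $X_d$. It depends on the components of the $w_i$ in $HA$ only through $Hm$, for a map $m$ from $A^n$ to a finite product of the objects $\Sigma$ above. Since $H$ is regular, the relations $\exists\vec w.\,\varphi$ and $\forall\vec w.\,\varphi$ depend only on the image of $m$. By Lemma~\ref{lem:base}(iii), they coincide for almost all $e$ with the relations defined in the same way from $K_e$ and the $\Gamma_{de}$. It follows that $K$ is symmetric and transitive, and that
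\begin{align*}
&\forall x\,\exists w.\ \Gamma_d(x,w),\\
&\Gamma_d(x,w)\Rightarrow\bigl(\Gamma_d(x,w')\Leftrightarrow K(w,w')\bigr),\\
&\Gamma_d(x,w)\Leftrightarrow\Gamma_{d'}(u_{dd'}(x),w)&&\text{for }d\le d',\\
&\bigl(\exists w.\ \Gamma_d(x,w)\wedge\Gamma_d(x',w)\bigr)\Leftrightarrow u_{de}(x)=u_{de}(x')&&\text{for almost all }e.
\end{align*}
Let $L$ be the subquotient of $W$ defined by $K$. By the first two lines, $\Gamma_d$ defines a map $q_d:X_d\to L$. By the third, these maps form a cocone. By the fourth, $q_d$ has the same kernel as $u_{de}$ for some $e\ge d$.

The images $M_d$ of the $q_d$ form an increasing family of small subobjects of $L$. Put $M=\lim_\U M_d$. Taking $Z=M_d$ in Lemma~\ref{lem:limit} shows that $M_d\subseteq M$, and the same lemma shows that every small subobject of $M$ lies in some $M_d$. We claim that
\[
\operatorname{colim}_d\Hom(C,X_d)\longrightarrow\Hom(C,M)
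\]
is bijective for $C\in\C$. It is injective because of the statement about kernels. For surjectivity, a map $C\to M$ lands in some $M_d$. If $q_d$ and $u_{de}$ have the same kernel, then $q_e$ maps the image of $u_{de}$ isomorphically onto $M_d$, so the map lifts to $X_e$. Thus $NM$ is the colimit of the $NX_d$.

This proves that $\E$ is $\kappa$-accessible. Its $\kappa$-presentable objects are the retracts of small objects, and these are small.

\smallskip
\emph{$H$ preserves $\kappa$-directed colimits.} Such a colimit $A=\operatorname{colim}A_d$ in $\Ss$ is pointwise, so small objects of $\Ss$ are $\kappa$-presentable. Let $C\in\C$. A map $C\to HA$ factors through $HA'$ for a small $A'\subseteq A$, and hence through some $HA_d$. If two maps $C\to HA_d$ become equal in $HA$, they jointly factor through $HA''$ for a small subobject $A''$ of the kernel pair of $A_d\to A$. The two projections $A''\to A_d$ become equal in some $A_e$, so the two maps become equal in $HA_e$. Hence $NH$ preserves the colimit, and $N$ reflects it.
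\end{proof}

\subsection{Consequences}

\begin{corollary}\label{cor:accessible}
\begin{enumerate}
\item Assume that there is a proper class of strongly compact cardinals. If $\Ss$ is an accessible topos, then so are the topos of any tripos on $\Ss$ and the topos of sheaves on any internal site in $\Ss$. In particular, every uniform topos is accessible.
\item If $\kappa$ is strongly compact, then $\Eff$ is $\kappa$-accessible and $\nabla$ preserves $\kappa$-directed colimits.
\item In the situation of Theorem~\ref{thm:accessible}, $N$ is a full embedding of $\E$ into the Grothendieck topos of sheaves on $\C$ for the regular topology. It preserves finite limits, covers and exponentials.
\end{enumerate}
\end{corollary}
\begin{proof}
The first two claims are instances of the theorem; for $\Eff$ we have $B=1$ and $\Sigma_B=P\mathbb N$.

\ad{(iii)} Nerves are sheaves, since covers in $\C$ are effective in $\E$. Given a cover $X\to Y$ and a map $C\to Y$ with $C\in\C$, Lemma~\ref{lem:small}(v) applied to the pullback gives a local lifting. So $N$ preserves covers. Finally,
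$N(Y^X)(C)\cong\Hom(C\times X,Y)\cong\Hom(NC\times NX,NY)$.
\end{proof}

We can now replace the constant objects functor by a set of data. Write $\Set_{<\kappa}$ for the category of sets of cardinality less than $\kappa$.

\begin{corollary}\label{cor:small}
Assume that there is a proper class of strongly compact cardinals. A category $\E$ is a uniform topos iff it is exact with universal quantification, and there are a strongly compact $\kappa$, a finite limit preserving functor $F_0:\Set_{<\kappa}\to\E$ and an object $B$ such that
\begin{enumerate}
\item $\E$ is $\kappa$-accessible;
\item the $\kappa$-presentable objects are closed under finite products, and are exactly the subquotients of the objects $F_0I\times B$;
\item there is a subobject of some $F_0\Sigma\times B$ of which every subobject of every $F_0I\times B$ is the pullback along some $F_0f\times B$.
\end{enumerate}
It is the topos of a tripos on $\Set$ iff this holds with $B=1$.
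\end{corollary}
\begin{proof}
The conditions are necessary by Theorem~\ref{thm:accessible}. Conversely, let $FI$ be the colimit of the $F_0J$, where $J$ ranges over the poset $D$ of subsets of $I$ of cardinality less than $\kappa$. Finite limits commute with $\kappa$-directed colimits in $\E$, so $F$ preserves finite limits.

Given $R\subseteq FI\times B$, let $f_J:J\to\Sigma$ classify its restriction to $FJ\times B$. Define $f(i)$ to be the value that $f_J(i)$ takes for almost all $J$. On any $J_0\in D$, the function $f$ agrees with $f_J$ for some $J\supseteq J_0$. So the relation classified by $f$ agrees with $R$ on $FJ_0\times B$. Every map from a $\kappa$-presentable object to $FI\times B$ factors through some $FJ_0\times B$, and therefore $f$ classifies $R$.

Let $\E'\subseteq\E$ be the full subcategory of subquotients of the objects $FI\times B$. It is closed under subobjects and quotients, and by (ii) under finite products. Thus $F:\Set\to\E'$ is uniform with bound $B$. Theorem~\ref{thm:accessible} applies to it with the given $\kappa$, and its small objects are the $\kappa$-presentable objects of $\E$. So the nerve restricts to equivalences from both $\E'$ and $\E$ onto the same category, whence $\E'=\E$.
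\end{proof}

\section{Square sequences}\label{sec:square}

In this section $F:\Set\to\E$ is a uniform functor. If $F$ has a right adjoint, then it is the inverse image functor of a bounded geometric morphism, and $\E$ is a Grothendieck topos. We show that otherwise $\E$ contains a proper `cut' in some ordinal, and that such a cut obstructs density.

For an ordinal $\mu$, we write $\le$, $<$ and $\max$ also for the images of these relations and operations under $F$. Since $F$ preserves finite limits, every implication between conjunctions of such atomic formulas that holds in $\Set$ holds in $\E$. Disjunctions such as $x<y\vee y\le x$ may fail. The elements of a set $I$ give global elements of $FI$, which we call its \emph{points}. Recall that $F\varnothing$ is initial. We use two observations repeatedly.
\begin{itemize}
\item[$(*)$] Suppose that $R\subseteq FI$ contains all points, and that a classifying map $I\to\Sigma_1$ of $R$ is constant on a nonempty $J\subseteq I$. Then $FJ\subseteq R$. Indeed, $R\cap FJ$ is pulled back from a subobject of $1$, and has a global element.
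\item[$(\dagger)$] If $A\subseteq\mu$ is unbounded, then a downward closed subobject of $F\mu$ that contains $FA$ is all of $F\mu$. Indeed, there is a function $h:\mu\to A$ with $\alpha\le h(\alpha)$.
\end{itemize}

\subsection{Cuts}

\begin{definition}
A set $I$ is \emph{finitary} if no proper subobject of $FI$ contains $FK$ for all finite $K\subseteq I$.
\end{definition}

If $I$ is finitary and $h:X\to FI$, then no proper subobject of $X$ contains all the $h^{-1}(FK)$, since $h^{-1}$ has a right adjoint.

\begin{lemma}\label{lem:standard}
Let $\mu$ be an infinite cardinal such that all smaller sets are finitary. There is a subobject $\St\subseteq F\mu$ which contains all points, such that for every $\gamma<\mu$ we have
\[
\forall x\in\St.\ x<\gamma\vee\gamma\le x.
\]
\end{lemma}
\begin{proof}
Working in $\E$, let $\St$ be the union of all subsets $V\subseteq F\mu$ such that every $x\in V$ satisfies
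\begin{enumerate}[label=(\alph*)]
\item $x=0\vee 0<x$, and
\item $\forall z<x\ \exists x'\in V.\ z\le x'<x$.
\end{enumerate}
Then $\St$ is itself such a subset, and any $x$ which satisfies (a) and (b) for $V=\St$ belongs to $\St$.

We show by induction that it contains every point $\gamma$. Condition (a) is clear. The elements $z<\gamma$ form the subobject $F\gamma$. Those for which an $x'$ as in (b) exists include $FK$ for every nonempty finite $K\subseteq\gamma$, since we may take $x'=\max K$. As $\gamma$ is finitary, (b) holds.

Let $\chi_\gamma:\mu\to2$ be the characteristic function of $\gamma$. The displayed formula says that $F\chi_\gamma(x)$ is one of the two points of $F2$, for all $x\in\St$. We prove this by induction on $\gamma$. It is trivial for $\gamma=0$, and it is (a) for $\gamma=1$.

Let $\gamma=\delta+1$ with $\delta\ge1$, and let $x\in\St$. By induction, $x<\delta$ or $\delta\le x$. In the first case we are done, so assume $\delta\le x$. Define $h:\mu\to\mu$ by $h(\alpha)=0$ for $\alpha\le\delta$, and $h(\alpha)=\delta$ otherwise. Then $Fh(x)<x$, so by (b) there is an $x'\in\St$ with $Fh(x)\le x'<x$. In $\Set$ we have
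\[
\delta\le\alpha\ \wedge\ h(\alpha)\le\alpha'<\alpha\quad\Rightarrow\quad\chi_\gamma(\alpha)=\chi_\delta(\alpha'),
\]
as one sees by distinguishing $\alpha=\delta$ from $\alpha>\delta$. Hence $F\chi_\gamma(x)=F\chi_\delta(x')$, and the induction hypothesis applies to $x'$.

Let $\gamma$ be a limit ordinal, and define $m:\mu\to\gamma+1$ by $m(\alpha)=\min(\alpha,\gamma)$. Given a finite $K\subseteq\gamma+1$, choose $\delta<\gamma$ above all elements of $K\cap\gamma$. Then $m(\alpha)\in K$ implies $\chi_\gamma(\alpha)=\chi_\delta(\alpha)$. So the claim holds for all $x\in\St$ with $Fm(x)\in FK$. Since $\gamma+1$ is finitary, it holds on all of $\St$.
\end{proof}

\begin{lemma}\label{lem:cut}
If $F$ has no right adjoint, then there are an infinite regular cardinal $\mu$ and a proper, downward closed subobject $S\subseteq F\mu$ which contains all points and satisfies
\[
x\in S\;\Leftrightarrow\;\max(x,\gamma)\in S\qquad\text{for every }\gamma<\mu.
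\]
\end{lemma}
\begin{proof}
Suppose first that all sets are finitary. Apply Lemma~\ref{lem:standard} to an infinite $\mu>|\Sigma_1|$. A classifying map of $\St$ takes the same value at some $\alpha<\beta$, so $F\{\alpha,\beta\}\subseteq\St$ by $(*)$. Comparing its elements with $\beta$, we see that $F\{\alpha,\beta\}$ is the union of its two points. Every finite set $K$ embeds into a finite power of $2$, so $FK$ is the union of its points too. Consequently, no proper subobject of any $FI$ contains all points.

For $R,R'\subseteq FI\times Y$, apply this to the subobjects defined by $\forall y.\ R(x,y)\Leftrightarrow R'(x,y)$ and by $\exists!y.\ R(x,y)$. We find that a relation is determined by its fibers over the points, and that it is the graph of a map iff these fibers are singletons. Every family of fibers occurs, since we can classify each of them by an element of $\Sigma_Y$. Hence $\Hom(FI,Y)\cong\Hom(1,Y)^I$, and $F$ has a right adjoint, contrary to the hypothesis.

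So there is a least cardinal $\mu$ which is not finitary, and it is infinite. Let $S_0\subseteq F\mu$ be a proper subobject containing $FK$ for all finite $K$. By minimality, it contains $F\alpha$ for all $\alpha<\mu$. The same is then true of the proper, downward closed subobject
\[
S_1=\{x\mid\forall z\le x.\ z\in S_0\}.
\]
By minimality again, $S_1$ contains $FA$ for all $A\subseteq\mu$ with $|A|<\mu$. So $\mu$ is regular by $(\dagger)$. Now take $\St$ as in Lemma~\ref{lem:standard}, and put
\[
S=\{x\mid\exists y\in\St\cap S_1.\ x\le y\}.
\]
This is downward closed, contains all points, and is contained in $S_1$. If $x\le y\in\St\cap S_1$ and $\gamma<\mu$, then $y<\gamma$ or $\gamma\le y$. Accordingly $\max(x,\gamma)\le\gamma$ or $\max(x,\gamma)\le y$, and in both cases $\max(x,\gamma)\in S$.
\end{proof}

\subsection{The obstruction}

For an uncountable regular cardinal $\lambda$, the principle $\square(\lambda)$ asserts that there are closed unbounded sets $C_\alpha\subseteq\alpha$, for limit ordinals $\alpha<\lambda$, with two properties. First, $C_\alpha=C_\beta\cap\alpha$ whenever $\alpha$ is a limit point of $C_\beta$. Second, no closed unbounded $C\subseteq\lambda$ satisfies $C_\alpha=C\cap\alpha$ for all its limit points $\alpha<\lambda$. We need only the following consequence (\cite{lr}, building on~\cite{ll}; a stronger statement is~\cite[Theorem~4.5]{pr}).

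\begin{lemma}\label{lem:colouring}
Let $\mu<\lambda$ be infinite regular cardinals, and assume $\square(\lambda)$. There is a function $c$ which assigns to all $\alpha<\beta<\lambda$ an ordinal $c(\alpha,\beta)<\mu$ such that
\begin{enumerate}
\item for $\xi<\alpha<\beta$ we have
\[
c(\xi,\beta)\le\max(c(\xi,\alpha),c(\alpha,\beta))\quad\text{and}\quad c(\xi,\alpha)\le\max(c(\xi,\beta),c(\alpha,\beta));
\]
\item for every unbounded $\Lambda\subseteq\lambda$ there is a $\beta<\lambda$ such that $\{c(\xi,\beta)\mid\xi\in\Lambda\cap\beta\}$ is unbounded in $\mu$.\qed
\end{enumerate}
\end{lemma}

\begin{theorem}\label{thm:square}
Let $F:\Set\to\E$ be a uniform functor without a right adjoint.
\begin{enumerate}
\item For all sufficiently large regular $\lambda$ such that $\square(\lambda)$ holds, $F\lambda$ is not the colimit of the chain $(F\alpha)_{\alpha<\lambda}$.
\item If $\E$ has a small dense subcategory, then $\square(\lambda)$ fails for all sufficiently large regular $\lambda$.
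\end{enumerate}
\end{theorem}
\begin{proof}
\ad{(i)} Take $\mu$ and $S$ from Lemma~\ref{lem:cut}. Let $\lambda$ be greater than $\mu$ and $|\Sigma_1|$, and take $c$ from Lemma~\ref{lem:colouring}. For $\beta<\lambda$ put
\[
c_\beta=c(-,\beta):\beta\to\mu,\qquad S_\beta=(Fc_\beta)^{-1}S\subseteq F\beta.
\]
Let $\alpha<\beta$ and $\gamma=c(\alpha,\beta)$. By Lemma~\ref{lem:colouring}(i), we have $\max(c_\alpha(\xi),\gamma)=\max(c_\beta(\xi),\gamma)$ for all $\xi<\alpha$. The invariance of $S$ under $\max(-,\gamma)$ thus gives $S_\beta\cap F\alpha=S_\alpha$. So the characteristic maps of the $S_\beta$ form a cocone with vertex $\Omega$.

If $F\lambda$ were the colimit, there would be an $R\subseteq F\lambda$ with $R\cap F\beta=S_\beta$ for all $\beta$. It contains all points, since $S$ does. A classifying map of $R$ is constant on an unbounded set $\Lambda\subseteq\lambda$, so $F\Lambda\subseteq R$ by $(*)$. Choose $\beta$ such that the image $A$ of $\Lambda\cap\beta$ under $c_\beta$ is unbounded in $\mu$. Since $F(\Lambda\cap\beta)$ is contained in $S_\beta$ and covers $FA$, we have $FA\subseteq S$. By $(\dagger)$, this contradicts the fact that $S$ is proper.

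\ad{(ii)} Let $\C$ be small and dense, and let $\lambda$ be regular and greater than $|\Sigma_C|$ for all $C\in\C$. By Lemma~\ref{lem:represent}(i), every map $C\to F\lambda$ factors through some $F\alpha$. So $NF\lambda$ is the colimit of the $NF\alpha$. The full and faithful functor $N$ reflects colimits, and the claim follows from (i).
\end{proof}

\begin{corollary}\label{cor:square}
\begin{enumerate}
\item Assume that $\square(\lambda)$ holds for a proper class of regular $\lambda$, as it does if $V=L$. Then a uniform topos has a small dense subcategory iff it is accessible iff it is a Grothendieck topos.
\item If $\Eff$, or any other uniform topos that is not a Grothendieck topos, has a small dense subcategory, then the axiom of determinacy holds in $L(\mathbb R)$.
\item If the existence of a strongly compact cardinal is consistent with ZFC, then it is independent of ZFC whether $\Eff$ is accessible, and whether it has a small dense subcategory.
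\end{enumerate}
\end{corollary}
\begin{proof}
Jensen's principle $\square_\nu$ implies $\square(\nu^+)$, and it holds in $L$ for all uncountable $\nu$~\cite{jensen}. So (i) follows from Theorem~\ref{thm:square}(ii). Under the hypothesis of (ii), the same theorem shows that $\square_\nu$ fails at some singular strong limit cardinal $\nu$. By a theorem of Steel~\cite[Theorem~0.1]{steel}, this implies determinacy in $L(\mathbb R)$. Since $\Eff$ is not a Grothendieck topos, (iii) follows from (i) and Corollary~\ref{cor:accessible}(ii).
\end{proof}

\section{Open ends}

We have not determined the exact strength of the accessibility of $\Eff$. It follows from a strongly compact cardinal, and it implies the eventual failure of $\square(\lambda)$. One would like to have an equivalent combinatorial principle, and to know how small a dense subcategory of $\Eff$ can consistently be.

We also do not know whether the functor $F_0$ in Corollary~\ref{cor:small} can be replaced by exactness properties of $\E$. It cannot simply be omitted: every small topos is accessible, but no nontrivial small topos is uniform, since $FI$ has $|I|$ distinct points.

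\end{document}
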